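\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Amalgamation and universality]{Amalgamation and universality in Banach lattices and spaces of finite cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable Banach lattice with an upper $p$-estimate that contains a lattice isomorphic copy of every separable Banach lattice with an upper $p$-estimate. For $1\leq p<s<\infty$ we also construct a separable $p$-convex and $s$-concave Banach lattice containing all the separable lattices that are $p$-convex and $q$-concave for some $q<s$. Both are obtained by representing the lattices in $L_1$ spaces and amalgamating the underlying measures along a tree. The same scheme, with functionals in place of measures, applies to arbitrary Banach spaces: for $2\leq q<s$ and $C\geq 1$, one separable space of cotype $s$ contains isometrically every separable space of cotype $q$ with constant $C$.
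\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and motivation}

A Banach lattice $U$ is universal for a class of Banach lattices if every member of the class is lattice isomorphic to a closed sublattice of $U$. For Banach spaces the definition is the same, with isomorphisms and subspaces. The space $C[0,1]$ is universal for all separable Banach spaces, and Leung, Li, Oikhberg and Tursi \cite{LLOT} proved that $C(\Delta,L_1)$, where $\Delta$ is the Cantor set, is universal for all separable Banach lattices. When a class is defined by a geometric condition, one wants a separable universal object that retains the geometry. For $p$-convex lattices, Garc\'ia-S\'anchez, Leung, Taylor and Tradacete showed that $C(\Delta,L_p)$ is such an object \cite[Theorem 6.1]{GLTT}. In \cite[Section 6]{GLTT} they take up the corresponding problem for upper $p$-estimates, where convexification is of no help: Is there a separable Banach lattice with an upper $p$-estimate that is universal for all of them?

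The question is just as natural for concavity and for cotype, and there spaces of continuous functions are ruled out, since they contain $c_0$. To our knowledge, it was not known whether the separable spaces of cotype $2$, with a given bound on the constant, always fit in one separable space of finite cotype. All the difficulty lies in separability, for otherwise a direct sum would do. In a separable space, uncountably many of the copies must nearly share large finite-dimensional pieces, so we are facing an amalgamation problem.

Our starting point is the proof by Avil\'es and Tradacete \cite{AT} that Banach lattices have the amalgamation property, a fact found independently by Tursi \cite{Tursi}. To see that a vector of $X_1$ keeps its norm when $X_1$ and $X_2$ are glued over $X_0$, they norm it by a positive functional, extend the restriction of this functional to $X_2$, pass to the associated $L_1$ spaces, and glue the measures:
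\begin{center}
\begin{tikzcd}[row sep=small]
 & X_1\arrow[r] & L_1(\nu_1)\arrow[dr] & \\
X_0\arrow[ur]\arrow[dr] & & & L_1(\kappa)\\
 & X_2\arrow[r] & L_1(\nu_2)\arrow[ur] &
\end{tikzcd}
\end{center}
We apply this idea to continuum many lattices at once, placed along the branches of a countable tree. Section~\ref{s:tree} contains the gluing of measures and Section~\ref{s:cantor} the reduction to $L_1$ spaces. What remains is to choose the extensions so that the geometry survives infinitely many gluings, and each class needs its own device.

For upper $p$-estimates we use conditional medians, whose maximal function, unlike that of conditional expectations, is bounded on $L_1$. The outcome is Theorem~\ref{upper}, which answers the question above in the affirmative. For concavity we choose at random the levels at which the tree may branch. This leads to Theorem~\ref{concave}: there is a separable $p$-convex and $s$-concave lattice that is universal for the separable lattices that are $p$-convex and $q$-concave for some $q<s$. In particular, a separable reflexive lattice contains all separable superreflexive lattices as sublattices.

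In Section~\ref{s:cotype} the order structure is dropped. There are no measures to glue, but the norm of the amalgam is still defined by compatible families of functionals, one on each space. We prove in Theorem~\ref{cotype} that, for $2\leq q<s$, the separable Banach spaces of cotype $q$ with constant $C$ embed isometrically into one separable space of cotype $s$. No approximation property is assumed. That section uses only Definition~\ref{filtration} from the earlier ones. Notice that the exponent is preserved in Theorem~\ref{upper}, while Theorems~\ref{concave} and~\ref{cotype} lose an arbitrarily small amount. We do not know if the loss can be avoided.

Trees have long been used to build universal spaces, going back to Schechtman's construction \cite{Schechtman} of the universal bases of Pe\l czy\'nski. Odell and Schlumprecht \cite{OS} solved a problem of Bourgain \cite{Bourgain} by producing a separable reflexive space universal for separable superreflexive spaces. Another route to that problem, through classes of superreflexive spaces with given type and cotype constants, had been proposed in the preprint \cite{Tokarev}, on which we do not rely. The amalgamation theory of Argyros and Dodos \cite{AD}, Dodos and Ferenczi \cite{DF} and Kurka \cite{Kurka} preserves properties such as reflexivity or separability of the dual. It does not provide bounds on cotype or lattice embeddings.

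All spaces are real, $p'$ is the conjugate exponent of $p$, and our terminology follows \cite{LT2,MN}.

\section{Preliminaries: marginal measures along a tree}\label{s:tree}

Let $\Delta=\{0,1\}^{\N}$. A \emph{cell of level $n$} is a subset of $\Delta$ obtained by prescribing the first $n$ coordinates. We write $S_n$ for the vector lattice of functions that are constant on these cells, and $S=\bigcup_n S_n$. Measures are finite, positive and Borel. Given a measure $\mu$ on $\Delta$, we denote by $E_n^\mu$ the conditional expectation onto $S_n$, with value $0$ on null cells. A measure is \emph{rational} if every cell has rational measure.

\begin{lemma}\label{rational}
For every measure $\nu$ on $\Delta$ there is a rational measure $\lambda$ with $\nu/2\leq\lambda\leq\nu$.
\end{lemma}

\begin{proof}
We define $\lambda(c)$ by induction on the level, so that it is $0$ if $\nu(c)=0$ and a rational number in the open interval $(\nu(c)/2,\nu(c))$ otherwise. At each step we split $\lambda(c)$ between the two halves of $c$ in a rational proportion close enough to that of $\nu$.
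\end{proof}

\begin{definition}\label{filtration}
A filtration of a set $P$ is a sequence $(\sim_n)_{n\geq 0}$ of equivalence relations, each with countably many classes and finer than the previous one, where $\sim_0$ has a single class. The class $[\sigma]_n$ of $\sigma\in P$ for $\sim_n$ is a node of level $n$. We put $\sigma\wedge\tau=\sup\{n:\sigma\sim_n\tau\}$.
\end{definition}

Nodes of different levels are regarded as different, so the nodes form a countable tree with root $P$. We write $u\preceq v$ if $u=[\sigma]_n$ and $v=[\sigma]_l$ for some $\sigma$ and $n\leq l$.

Let $\Omega$ be the compact metrizable space of all $\{0,1\}$-valued functions on the set of nodes of positive level, and let $S(\Omega)$ be the vector lattice of locally constant real functions on $\Omega$. Since $S(\Omega)$ has countable dimension, its completion under any lattice seminorm, after dividing by the null ideal, is a separable Banach lattice. Each $\sigma\in P$ gives a map
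$$\pi_\sigma:\Omega\To\Delta,\qquad \pi_\sigma(\omega)=\big(\omega([\sigma]_1),\omega([\sigma]_2),\ldots\big),$$
and a lattice homomorphism $x\mapsto x\circ\pi_\sigma$ from $S$ to $S(\Omega)$. If $\sigma\sim_n\tau$ and $x\in S_n$, then $x\circ\pi_\sigma=x\circ\pi_\tau$.

The next statement extends the amalgamation of two measure spaces used in \cite{AT}. It is a classical case of the marginal problem, cf.~\cite{Kellerer,Vorobev}, and we include the proof because we need the second assertion too.

\begin{proposition}\label{glue}
Let $(\kappa_\sigma)_{\sigma\in P}$ be measures on $\Delta$ such that $\kappa_\sigma$ and $\kappa_\tau$ agree on the cells of level $n$ whenever $\sigma\sim_n\tau$. Then there is a measure $\kappa$ on $\Omega$ such that:
\begin{enumerate}
\item The image of $\kappa$ under $\pi_\sigma$ is $\kappa_\sigma$, for every $\sigma\in P$.
\item If $f\in S_L$ and $n=\min\{L,\sigma\wedge\tau\}$, the conditional expectation of $f\circ\pi_\sigma$ given $\pi_\tau$ is $(E_n^{\kappa_\sigma}f)\circ\pi_\tau$.
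\end{enumerate}
\end{proposition}

\begin{proof}
The measures have a common total mass, and we may take it to be $1$. Let $(\xi_u)$ be independent random variables, uniform on $[0,1]$ and indexed by the nodes. We define a random $\omega\in\Omega$ by induction on the level. If $u=[\sigma]_{n+1}$, the values $\omega([\sigma]_1),\ldots,\omega([\sigma]_n)$ determine a cell $c$. Let $c_1$ be the half of $c$ where the next coordinate is $1$, and put $\omega(u)=1$ exactly when $\xi_u\,\kappa_\sigma(c)<\kappa_\sigma(c_1)$. This rule does not depend on the choice of $\sigma\in u$. The distribution $\kappa$ of $\omega$ satisfies (1).

Assertion (2) is clear when $n=L$. If $n<L$, then $\pi_\sigma$ is a function of its first $n$ coordinates, which it shares with $\pi_\tau$, and of the variables $\xi_{[\sigma]_l}$ with $l>n$, which are independent of $\pi_\tau$. Integrating in the latter variables gives (2).
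\end{proof}

\section{Banach lattices on the Cantor set and their $L_1$ representations}\label{s:cantor}

Let $1<p<\infty$. A lattice seminorm $\rho$ satisfies an \emph{upper $p$-estimate} with constant $M\geq1$ if $\rho(\sum x_i)\leq M(\sum\rho(x_i)^p)^{1/p}$ for all finite families of pairwise disjoint vectors. In $S$, a supremum $\bigvee|x_i|$ is a disjoint sum of functions dominated by the $|x_i|$, so the estimate implies
\begin{equation}\label{supestimate}
\rho\Big(\bigvee|x_i|\Big)\leq M\Big(\sum\rho(x_i)^p\Big)^{1/p}\qquad\text{for all }x_1,\ldots,x_n\in S.
\end{equation}
Observe also that a sequence $(e_n)$ of components of a positive vector $e$ in a Banach lattice determines a lattice homomorphism on $S$, which sends $1$ to $e$ and the $n$-th coordinate function to $e_n$.

\begin{lemma}\label{cantor}
Every nonzero separable Banach lattice $X$ with an upper $p$-estimate is lattice isometric to a sublattice of the completion of $(S,\rho)$, for some lattice seminorm $\rho$ with an upper $p$-estimate and $\rho(1)=1$.
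\end{lemma}

\begin{proof}
Take a positive $e\in X$ of norm one that generates a dense ideal. The bidual $X^{**}$ is Dedekind complete and has an upper $p$-estimate \cite[1.f.5]{LT2}. By Freudenthal's spectral theorem, $X$ lies in the closed span of a sequence of components of $e$ in $X^{**}$. If $T:S\To X^{**}$ is the associated homomorphism, put $\rho(x)=\|Tx\|$.
\end{proof}

A positive functional on $(S,\rho)$ is a measure $\nu$, and it gives a homomorphism into $L_1(\nu)$. The following notion records that this homomorphism factors through a weak $L_p$ space, in the form considered by Pisier \cite{Pisier}.

\begin{definition}
Let $h\in S_+$ and let $\nu$ be a measure on $\Delta$. The pair $(h,\nu)$ is controlled by $\rho$ if
$$\int g|y|\,d\nu\leq\rho(y)\Big(\int gh\,d\nu\Big)^{1/p'}$$
for all $y\in S$ and all Borel functions $0\leq g\leq1$.
\end{definition}

It suffices to check this for characteristic functions $g$, by writing $g=\int_0^11_{\{g>\theta\}}\,d\theta$ and using Jensen's inequality. A controlled pair remains controlled if we increase $h$ or decrease $\nu$. If $(h,\nu)$ and $(h,\tilde\nu)$ are controlled, so are $(h,(\nu+\tilde\nu)/2)$ and $(\theta^{p'-1}h,\theta\nu)$ for $\theta>0$. The supply of controlled pairs comes from Nikishin's exhaustion argument \cite{Nikishin}.

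\begin{lemma}\label{exhaustion}
Let $\rho$ be a lattice seminorm on $S$ with $\rho(1)=1$ and an upper $p$-estimate with constant $M$, and put $\gamma=(2M^{p'})^{1-p}\leq1$. For every $x\in S_+$ with $\rho(x)=1$ there is a controlled pair $(x,\nu)$ such that $\nu(\Delta)\leq\gamma$ and $\gamma/2\leq\int x\,d\nu\leq\gamma$.
\end{lemma}

\begin{proof}
Take a measure $\nu_0$ with $\int x\,d\nu_0=1$ and $\int|y|\,d\nu_0\leq\rho(y)$ for $y\in S$. For a Borel set $A$, let $N(A)=\sup\{\int_A|y|\,d\nu_0:\rho(y)\leq1\}$. If the sets $A_i$ are disjoint, $a_i\geq0$ and $\rho(y_i)\leq1$, then \eqref{supestimate} gives
$$\sum a_i\int_{A_i}|y_i|\,d\nu_0\leq\rho\Big(\bigvee a_i|y_i|\Big)\leq M\Big(\sum a_i^p\Big)^{1/p}.$$
Hence $\sum N(A_i)^{p'}\leq M^{p'}$. Say that $A$ is bad if $N(A)^{p'}>2M^{p'}\int_Ax\,d\nu_0$. Bad sets have positive measure, so a maximal disjoint family of them is countable. Its union $B$ satisfies $\int_Bx\,d\nu_0\leq1/2$, and $\Delta\setminus B$ has no bad subsets. Thus $(2M^{p'}x,\nu_0|_{\Delta\setminus B})$ is controlled, and we take $\nu=\gamma\,\nu_0|_{\Delta\setminus B}$.
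\end{proof}

For concave lattices a single $L_1$ space will be enough. A set $K\subset S_+$ is called solid if it contains every $f\in S_+$ lying below one of its elements.

\begin{lemma}\label{concaverep}
Let $1<q<s<\infty$ and $r=\min\{2,q'/s'\}>1$. Let $X\neq0$ be a separable Banach lattice that is $q$-concave with constant $1$. There are a rational probability $\mu$ on $\Delta$ and a convex solid set $K\subset S_+$, with $1\in K$ and $\|f\|_{L_r(\mu)}\leq2$ for $f\in K$, such that $X$ is lattice isomorphic to the completion of $S$ under
$$\rho(x)=\sup_{f\in K}\int|x|\,f^{1/s'}\,d\mu.$$
\end{lemma}

\begin{proof}
The lattice $X$ is order continuous and has a weak unit. By \cite[1.b.14]{LT2} we can view it as a function space over a probability space, with $\|1\|=1$, in which simple functions are dense and all functionals are integrals. Let $\mu_0$ be the probability given by a positive functional that norms $1$. For a simple function $x$ and small $\theta>0$, concavity yields
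$$1\geq\theta\|x\|^q+\big\|(1-\theta|x|^q)^{1/q}\big\|^q\geq\theta\|x\|^q+\Big(\int(1-\theta|x|^q)^{1/q}\,d\mu_0\Big)^q.$$
Differentiating at $\theta=0$, we find that $\|x\|_{L_1(\mu_0)}\leq\|x\|\leq\|x\|_{L_q(\mu_0)}$.

Let $K_0$ consist of the measurable $f\geq0$ such that $f^{1/s'}$ is the $\mu_0$-density of a functional of norm at most $1$. This set contains $1$, lies in the unit ball of $L_r(\mu_0)$, and is convex because $X^*$ is $s'$-convex with constant $1$ \cite[1.d.4 and 1.d.5]{LT2}. Choose countably many simple functions that are dense in $K_0$ for the norm of $L_1(\mu_0)$. Then choose a sequence of sets that includes their level sets and whose characteristic functions span a dense subspace of $X$. This sequence gives a homomorphism $T:S\To X$ with dense range, and $\mu_0$ induces a probability $\mu_1$ on $\Delta$. If $K=\{f\in S_+:Tf\in K_0\}$, then $\|Tx\|=\sup_{f\in K}\int|x|f^{1/s'}d\mu_1$. Finally, Lemma~\ref{rational} provides, after normalizing, a rational probability $\mu$ with $\mu_1/2\leq\mu\leq2\mu_1$.
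\end{proof}

\section{A universal Banach lattice with an upper $p$-estimate}\label{s:upper}

The first step is to see that, at each level, finitely many controlled pairs account for all the others.

\begin{lemma}\label{list}
Let $\rho$ be as in Lemma~\ref{exhaustion} and let $n\geq0$. There is a finite list of controlled pairs $(h_i,\lambda_i)$, with $h_i\in S_n$ integer valued and $\lambda_i$ rational, that has the following property. If $(h,\nu)$ is controlled, $h\in S_n$, $\nu(\Delta)\leq1$ and $\int h\,d\nu\leq2$, then for some $i$ we have $h_i\leq h+1$ and $\nu(c)\leq8\lambda_i(c)$ for all cells $c$ of level $n$.
\end{lemma}

\begin{proof}
Cells with $\rho(1_c)=0$ are null for every controlled pair, and can be ignored. For each of the other cells of level $n$, apply Lemma~\ref{exhaustion} to $1_c/\rho(1_c)$. Rescaling and averaging the resulting pairs, we obtain a controlled pair $(1,\nu_0)$ and $\delta>0$ with $\nu_0(c)\geq\delta$ for all these cells.

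Given $(h,\nu)$ as in the statement, call $c$ large if $\nu(c)>\delta$. On large cells $h\leq2/\delta$. Let $\tilde h$ be $\lfloor h\rfloor+1$ on the large cells and $1$ elsewhere, and let $\tilde\nu$ be the restriction of $\nu$ to the large cells. Then $(\tilde h,\tilde\nu)$ is controlled. We classify the pairs $(h,\nu)$ by their large cells, the function $\tilde h$, and the integers $\lfloor\log_2\nu(c)\rfloor$ for large $c$. There are finitely many classes. From each we select one member, and put in the list a pair $(\tilde h,\lambda)$, where $\lambda$ is rational and $(\tilde\nu+\nu_0)/4\leq\lambda\leq(\tilde\nu+\nu_0)/2$. This pair serves the whole class.
\end{proof}

\begin{theorem}\label{upper}
For every $1<p<\infty$ there is a separable Banach lattice, satisfying an upper $p$-estimate with constant $1$, that contains a lattice isomorphic copy of every separable Banach lattice with an upper $p$-estimate.
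\end{theorem}

\begin{proof}
Consider all lattice seminorms $\rho$ on $S$ with $\rho(1)=1$ and an upper $p$-estimate. For each $\rho$ and $n$ fix a list $(h^\rho_{n,i},\lambda^\rho_{n,i})_i$ as in Lemma~\ref{list}. Declare $\sigma\sim_l\tau$ if, for all $n\leq l$, the $n$-th lists of $\sigma$ and $\tau$ have the same length, $h^\sigma_{n,i}=h^\tau_{n,i}$, and $\lambda^\sigma_{n,i}$ agrees with $\lambda^\tau_{n,i}$ on the cells of level $l$. Each of these relations has countably many classes. By Lemma~\ref{cantor}, it is enough to find a suitable lattice for each class of $\sim_0$ and to take their $c_0$-sum. So we fix one such class $P$, which comes with a filtration.

Let $\rho\in P$ have constant $M$, and let $x\in S_L$ be positive with $\rho(x)=1$. We shall define a lattice seminorm $\|\cdot\|_{\rho,x}$ on $S(\Omega)$, with an upper $p$-estimate with constant $1$, such that
\begin{equation}\label{goal}
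\|x\circ\pi_\rho\|_{\rho,x}\geq\frac1{12M},\qquad\|y\circ\pi_\sigma\|_{\rho,x}\leq16\,\sigma(y)\quad(\sigma\in P,\ y\in S).
\end{equation}
This will finish the proof. Indeed, the supremum of all these seminorms is finite, by the second inequality with $y=1$, and the completion of $S(\Omega)$ under it contains every $(S,\sigma)$ through $y\mapsto y\circ\pi_\sigma$.

Take $\nu$ and $\gamma$ from Lemma~\ref{exhaustion}. For $n\leq L$, let $a_n\in S_n$ be equal on each cell to a median of $x$ with respect to $\nu$ on that cell, and to $0$ on null cells. Put $a=\max_{n\leq L}a_n$. For $\theta>0$, the set $\{a>\theta\}$ is a disjoint union of cells on which the chosen median exceeds $\theta$. Therefore $\nu\{a>\theta\}\leq2\nu\{x>\theta\}$, and
\begin{equation}\label{median}
\int a\,d\nu\leq2\int x\,d\nu\leq2\gamma.
\end{equation}
The pair $(a_n,\nu|_{\{x\leq a_n\}})$ is controlled by $\rho$, and its measure keeps at least half of the mass of each cell of level $n$. By Lemma~\ref{list}, there is an index $i_n$ with
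$$h^\rho_{n,i_n}\leq a_n+1\qquad\text{and}\qquad\nu(c)\leq16\,\lambda^\rho_{n,i_n}(c)\quad\text{for all cells $c$ of level $n$.}$$

Now we extend $\nu$ to the other lattices. Given $\sigma\in P$, let $n=n(\sigma)=\min\{L,\sigma\wedge\rho\}$ and
$$\kappa_\sigma=\sum_c\frac{\nu(c)}{\lambda^\sigma_{n,i_n}(c)}\,\lambda^\sigma_{n,i_n}\big|_c,$$
where $c$ runs over the cells of level $n$ with $\nu(c)>0$. This measure agrees with $\nu$ at level $n$. As $\sigma\sim_n\rho$, we have $\kappa_\sigma\leq16\lambda^\sigma_{n,i_n}$ and $h^\sigma_{n,i_n}\leq a_n+1$. Hence $(a_n+1,\kappa_\sigma/16)$ is controlled by $\sigma$.

Suppose that $\sigma\sim_l\tau$. If $n(\sigma)\geq l$, then $n(\tau)\geq l$, and both $\kappa_\sigma$ and $\kappa_\tau$ agree with $\nu$ at level $l$. Otherwise $n(\sigma)=n(\tau)<l$, and they agree at level $l$ by the definition of $\sim_l$. So Proposition~\ref{glue} gives a measure $\kappa$ on $\Omega$ with marginals $\kappa_\sigma$. Put $H=(a+1)\circ\pi_\rho$, and let $\|z\|_{\rho,x}$ be the least constant $A$ such that
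$$\int g|z|\,d\kappa\leq A\Big(\int gH\,d\kappa\Big)^{1/p'}\qquad\text{for all Borel }0\leq g\leq1\text{ on }\Omega.$$
This is a lattice seminorm. Splitting $g$ according to the supports of disjoint functions and using H\"older's inequality, we see that it has an upper $p$-estimate with constant $1$.

Since $\kappa_\rho$ agrees with $\nu$ at level $L$, the choice $g=1$ and \eqref{median} give
$$\|x\circ\pi_\rho\|_{\rho,x}\geq\frac{\gamma/2}{(3\gamma)^{1/p'}}\geq\frac{\gamma^{1/p}}6\geq\frac1{12M}.$$
For the other half of \eqref{goal}, let $n=n(\sigma)$ and write the conditional expectation of $g$ given $\pi_\sigma$ as $\hat g\circ\pi_\sigma$. We have $(a_n+1)\circ\pi_\sigma=(a_n+1)\circ\pi_\rho\leq H$, so
\begin{align*}
\int g\,|y\circ\pi_\sigma|\,d\kappa=\int\hat g|y|\,d\kappa_\sigma
&\leq16\,\sigma(y)\Big(\int\hat g\,(a_n+1)\,d\kappa_\sigma\Big)^{1/p'}\\
&\leq16\,\sigma(y)\Big(\int gH\,d\kappa\Big)^{1/p'}.\qedhere
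\end{align*}
\end{proof}

We do not know whether Theorem~\ref{upper} has an isometric version for lattices whose upper $p$-estimate has constant $1$.

\section{Universal Banach lattices with nontrivial concavity}\label{s:concave}

Concavity does not pass to suprema of seminorms, so we can no longer glue each functional separately. We shall glue once, and extend all functionals by conditional expectation. The obstacle is that conditional expectations need not be bounded on our lattices. However, a given functional is close to a well behaved one at most levels. This is reminiscent of the blocking technique of Johnson and Zippin \cite{JZ}.

\begin{lemma}\label{levels}
Let $\mu$ and $K$ be as in Lemma~\ref{concaverep}. There are integers $0=l_0<l_1<\cdots$ and finite sets $F_j\subset K\cap S_{l_j}$ of rational valued functions, $j\geq1$, such that the numbers
$$\delta_j(g)=\min_{h\in F_j}\|E^\mu_{l_j}g-h\|_{L_1(\mu)}$$
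satisfy $\sup_{g\in K}\sum_j\delta_j(g)^2<\infty$.
\end{lemma}

\begin{proof}
We write $E_l=E_l^\mu$ and measure distances in $L_1(\mu)$. Suppose that $l_{j-1}$ has been chosen. Let $\eta=2^{-j}$ and take a finite $\eta$-net of $E_{l_{j-1}}(K)$. For each $f$ in the net, let $d(f)$ be its distance to $K$, and pick a rational valued $h_f\in K$ with $\|f-h_f\|_1\leq d(f)+\eta$. Pick also $y_f\in S$ with $|y_f|\leq1$ and
$$\int y_f(f-g)\,d\mu\geq d(f)-\eta\qquad\text{for all }g\in K.$$
Such a function exists in $L_\infty(\mu)$ by the Hahn--Banach theorem, and it can be taken in $S$ because $K$ is bounded in $L_r(\mu)$. Let $F_j$ be the set of all $h_f$, and choose $l_j>l_{j-1}$ so that all $h_f$ and $y_f$ belong to $S_{l_j}$.

Given $g\in K$, put $d_j=E_{l_j}g-E_{l_{j-1}}g$, and take $f$ in the net within $\eta$ of $E_{l_{j-1}}g$. Then
$$d(f)-\eta\leq\int y_f(f-E_{l_j}g)\,d\mu\leq\eta+\|d_j\|_1,$$
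and so $\delta_j(g)\leq\|E_{l_j}g-h_f\|_1\leq2\|d_j\|_1+4\eta$. Since $1<r\leq2$, Minkowski's inequality and Burkholder's square function inequality \cite{Burkholder} give $(\sum\|d_j\|_r^2)^{1/2}\leq\|(\sum d_j^2)^{1/2}\|_r\leq c_r\|g\|_r\leq2c_r$.
\end{proof}

\begin{theorem}\label{concave}
For $1\leq p<s<\infty$ there is a separable Banach lattice $U_{p,s}$, which is $p$-convex and $s$-concave with constants $1$, that contains a lattice isomorphic copy of every separable Banach lattice that is $p$-convex and $q$-concave for some $q<s$.
\end{theorem}

\begin{proof}
We begin with $p=1$. Let $P$ be the set of all triples $\sigma=(\mu_\sigma,L_\sigma,(F_{\sigma,l})_{l\in L_\sigma})$, where $\mu_\sigma$ is a rational probability on $\Delta$, $L_\sigma$ is an infinite set of nonnegative integers containing $0$, and $F_{\sigma,l}$ is a finite set of nonnegative rational valued functions in $S_l$, with $F_{\sigma,0}=\{2\}$. Given $n$, let $l$ be the least element of $L_\sigma$ with $l\geq n$. Declare $\sigma\sim_n\tau$ if $L_\sigma\cap[0,l]=L_\tau\cap[0,l]$, the finite sets attached to the elements of this intersection coincide, and $\mu_\sigma$ agrees with $\mu_\tau$ at level $l$. This is a filtration, and $\sigma\wedge\tau\in L_\sigma\cap L_\tau$ whenever $\sigma\wedge\tau$ is finite. Let $\kappa$ be the probability on $\Omega$ obtained from the measures $\mu_\sigma$ by Proposition~\ref{glue}.

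We say that $f\circ\pi_\sigma$ is \emph{admissible} if $0\leq f\in S_L$ for some $L\in L_\sigma$ and, for each $l\in L_\sigma\cap[0,L]$, the function $E_l^{\mu_\sigma}f$ lies below a member of $F_{\sigma,l}$. Let $\mathcal A$ be the convex hull of all admissible functions. Its elements have integral at most $2$. Let $U_0$ be the completion of $S(\Omega)$ under
$$\|z\|=\sup_{\Phi\in\mathcal A}\int|z|\,\Phi^{1/s'}\,d\kappa.$$
If $\Phi_i\in\mathcal A$, $a_i\geq0$ and $\sum a_i^{s'}=1$, then
$$\sum a_i|z_i|\Phi_i^{1/s'}\leq\Big(\sum|z_i|^s\Big)^{1/s}\Big(\sum a_i^{s'}\Phi_i\Big)^{1/s'}.$$
Hence $U_0$ is $s$-concave with constant $1$, and so is $U_{1,s}=L_s([0,1];U_0)$.

Let $X\neq0$ be separable and $q$-concave, where we may assume that $1<q<s$ and, after renorming, that the constant is $1$ \cite[1.d.8]{LT2}. Take $\mu$, $K$ and $\rho$ from Lemma~\ref{concaverep}, and $l_j$, $F_j$ and $\delta_j$ from Lemma~\ref{levels}. We write $E_l=E_l^\mu$. Choose numbers $1=M_1<M_2<\cdots$ and consecutive finite intervals $B_1<B_2<\cdots$ of $\N$ so that, for all $g\in K$,
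\begin{gather}
\frac1{|B_n|}\sum_{j\in B_n}\delta_j(g)^{1/s'}\leq\frac{2^{-n-3}}{M_n},\label{block}\\
E_{l_j}(g1_A)\leq1\qquad\text{whenever }j\in B_n\text{ and }\mu(A)\leq1/M_{n+1}.\label{tail}
\end{gather}
Given $M_n$, the first condition holds for any long enough $B_n$ by Lemma~\ref{levels}. The second then holds for large $M_{n+1}$, because $K$ is bounded in $L_r(\mu)$.

Give $\Lambda=\{0,1\}\times\prod_nB_n$ the product of the uniform probabilities. To $\lambda=(i,(j_n))\in\Lambda$ we associate the triple $\sigma(\lambda)\in P$ whose measure is $\mu$, whose levels are $0$ and the $l_{j_n}$ with $n\equiv i\pmod2$, and whose set at level $l_{j_n}$ is $\{h+1:h\in F_{j_n}\}$. For $x\in S$, the function $x\circ\pi_{\sigma(\lambda)}$ depends on finitely many coordinates of $\lambda$. Thus
$$J:S\To L_s(\Lambda;U_0),\qquad(Jx)(\lambda)=x\circ\pi_{\sigma(\lambda)},$$
is a well defined lattice homomorphism, and $L_s(\Lambda;U_0)$ is lattice isometric to a sublattice of $U_{1,s}$.

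\textbf{Claim A.} $\|Jx\|\leq2\rho(x)$.

\textit{Proof of Claim A}: Let $\tau=\sigma(\lambda)$. All the sets $F_{\tau,l}$ lie in $2K$. If $f\circ\pi_\sigma$ is admissible, its conditional expectation given $\pi_\tau$ is $(E_n^{\mu_\sigma}f)\circ\pi_\tau$, where $n=\min\{L,\sigma\wedge\tau\}$. Here $n\in L_\sigma\cap L_\tau$ and $F_{\sigma,n}=F_{\tau,n}$, so $E_n^{\mu_\sigma}f\in2K$. As $K$ is convex, the conditional expectation of every $\Phi\in\mathcal A$ has the form $h\circ\pi_\tau$ with $h\in2K$. Jensen's inequality gives $\|x\circ\pi_\tau\|\leq2\rho(x)$.

\textbf{Claim B.} $\|Jx\|\geq\rho(x)/8$.

\textit{Proof of Claim B}: Let $x\geq0$ with $\rho(x)=1$. Then $\int x\,d\mu\leq1$, and there is $g\in K$ with $\int xg^{1/s'}d\mu\geq3/4$. The two sets
$$Z_i=\bigcup_{n\equiv i\ (\mathrm{mod}\ 2)}\{M_n<x\leq M_{n+1}\},\qquad i=0,1,$$
are disjoint. So for one value of $i$, which we fix, we may assume that $g$ vanishes on $Z_i$ and $\int xg^{1/s'}d\mu\geq3/8$. Put $g_n=g1_{\{x\leq M_n\}}\in K$.

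Take $\lambda=(i,(j_n))$ and $L\in L_{\sigma(\lambda)}$ with $x\in S_L$. For each $n\equiv i\pmod 2$ with $l_{j_n}\leq L$, let $h_n\in F_{j_n}$ attain $\delta_{j_n}(g_n)$. Define $u_n=\min\{1,h_n/E_{l_{j_n}}g_n\}$ at the points of $\{x\leq M_n\}$ where the denominator is positive, and $u_n=1$ elsewhere. Let $f=g\prod_nu_n$. Since $g=g_n+g1_{\{x>M_{n+1}\}}$, condition \eqref{tail} gives $E_{l_{j_n}}f\leq h_n+1$. Also $E_0f\leq2$, so $(E_Lf)\circ\pi_{\sigma(\lambda)}$ is admissible.

The function $g(1-u_n)$ is supported in $\{x\leq M_n\}$ and has integral at most $\delta_{j_n}(g_n)$. Moreover, $g^{1/s'}-f^{1/s'}\leq\sum_n(g(1-u_n))^{1/s'}$. By Jensen's inequality,
$$\|x\circ\pi_{\sigma(\lambda)}\|\geq\int x(E_Lf)^{1/s'}d\mu\geq\int xf^{1/s'}d\mu\geq\frac38-\sum_{n\geq1}M_n\,\delta_{j_n}(g_n)^{1/s'}.$$
The functions $g_n$ do not depend on $(j_n)$, so by \eqref{block} the last expression has average at least $1/4$. Our value of $i$ has probability $1/2$, and Claim B follows.

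This settles the case $p=1$. For $p>1$, let $U_{p,s}$ be the $p$-convexification of $U_{1,s/p}$. If $X$ is $p$-convex and $q$-concave with $p<q<s$, we renorm it so that both constants are $1$ \cite[1.d.8]{LT2}. Its $p$-concavification is then a $q/p$-concave Banach lattice, which embeds in $U_{1,s/p}$. Lattice homomorphisms commute with the homogeneous functional calculus, so the same map embeds $X$ in $U_{p,s}$.
\end{proof}

We obtain a lattice counterpart of the theorem of Odell and Schlumprecht.

\begin{corollary}
There is a separable reflexive Banach lattice that contains a lattice isomorphic copy of every separable superreflexive Banach lattice.
\end{corollary}

\begin{proof}
A Banach lattice is superreflexive if and only if it is $p$-convex and $q$-concave for some $1<p\leq q<\infty$, cf.~\cite[Section 1.f]{LT2}. Take the $\ell_2$-sum of the lattices $U_{1+1/n,\,n+2}$.
\end{proof}

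\section{There are separable universal spaces of finite cotype}\label{s:cotype}

A seminorm $\rho$ has \emph{cotype $q$ with constant $C$} if $(\sum\rho(x_i)^q)^{1/q}\leq C\,\E\,\rho(\sum\varepsilon_ix_i)$ for all finite families of vectors, where $\E$ is the average over all choices of signs. By Kahane's inequality, the use of other moments would only change the constant. Throughout this section we fix $2\leq q<s<\infty$, $C\geq1$, and an integer $k$ such that
\begin{equation}\label{choicek}
k^{1/q-1/s}>400\,C.
\end{equation}
We put $D=\{-1,1\}^k$ and $w_a=2(k2^{-a})^{1/q'}$ for $a=0,1,2,\ldots$

Let $P$ be the set of seminorms $\rho$ on $c_{00}$ that have cotype $q$ with constant $C$ and satisfy $\rho(e_n)\leq1$ for all the unit vectors $e_n$. Every separable Banach space of cotype $q$ with constant $C$ is isometric to the completion of some $(c_{00},\rho)$. We identify functionals on $c_{00}$ with points of $\R^\N$, which carries the product topology. The dual norm $\rho^*$ dominates the supremum norm, and its balls are compact. For $f\in(\R^\N)^k$ and $g\in(\R^\N)^D$ we write
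$$\|f\|_\rho=\Big(\sum_{i=1}^k\rho^*(f_i)^{q'}\Big)^{1/q'},\qquad\|g\|_\rho=\max_{\varepsilon\in D}\rho^*(g_\varepsilon),\qquad Rg=\big(\E\,\varepsilon_ig_\varepsilon\big)_{i=1}^k.$$
If $Rg=f$, we call $g$ a \emph{lift} of $f$. The dual form of cotype is that every $f$ with $\|f\|_\rho<\infty$ has a lift with $\|g\|_\rho\leq C\|f\|_\rho$. To see this, extend the functional $\sum\varepsilon_ix_i\mapsto\sum f_i(x_i)$ to $L_1(D;(c_{00},\rho))$ by the Hahn--Banach theorem.

Our task is to choose lifts for all $\rho$ simultaneously and compatibly. We first make countably many choices, in the manner of Skolem functions, and only afterwards define a filtration for which they are continuous. Fix translation invariant metrics $d$ for the product topologies of $\R^\N$ and $(\R^\N)^D$. Let $Q$ be the set of finitely supported rational sequences, and let $\Gamma$ consist of the positive rationals and the numbers $3Cw_a$ and $6Cw_a$. A \emph{section} is a map $t:P\To\R^\N$ with $\rho^*(t(\rho))<\infty$ for all $\rho$. We use two ways of producing sections:
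\begin{itemize}
\item For $z\in Q$, let $H(z)(\rho)$ be a point of $\{f:\rho^*(f)\leq1\}$ nearest to $z$.
\item For a $k$-tuple $t$ of sections, $z\in Q^D$ and $c\in\Gamma$, let $L(t,z,c)(\rho)$ be a point of the compact set $\{g:Rg=t(\rho),\ \|g\|_\rho\leq c\}$ nearest to $z$, or $0$ if this set is empty.
\end{itemize}
Let $\mathcal T$ be the smallest rational vector space of sections that contains all $H(z)$, and contains the coordinates of $L(t,z,c)$ whenever $t\in\mathcal T^k$. It is countable.

Enumerate as $\theta_1,\theta_2,\ldots$ the real functions $\rho\mapsto\rho(x)$, for $x\in Q$, and $\rho\mapsto t(\rho)(e_n)$, for $t\in\mathcal T$ and $n\in\N$. We get a filtration of $P$ by declaring $\sigma\sim_l\tau$ if $\lfloor2^l\theta_i(\sigma)\rfloor=\lfloor2^l\theta_i(\tau)\rfloor$ for $1\leq i\leq l$. For $\beta\in P$, we write $\rho_j\to\beta$ if $\rho_j\wedge\beta\to\infty$. In that case $t(\rho_j)\to t(\beta)$ for every $t\in\mathcal T$, and
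\begin{equation}\label{lsc}
\beta^*(f)\leq\liminf_j\rho_j^*(f_j)\qquad\text{whenever }f_j\to f\text{ in }\R^\N.
\end{equation}
For nodes, $v_j\to\beta$ means that for every $l$ we have $[\beta]_l\preceq v_j$ when $j$ is large.

The next lemma corrects a sequence of lifts by subtracting its limit, as in Veech's proof of Sobczyk's theorem \cite{Veech}.

\begin{lemma}\label{nearest}
Suppose that $\rho_j\to\beta$.
\begin{enumerate}
\item If $\beta^*(f)\leq1$ and $z_j\in Q$ tend to $f$, then $H(z_j)(\rho_j)\to f$.
\item Let $t^j\in\mathcal T^k$ satisfy $\|t^j(\rho_j)\|_{\rho_j}\leq w$ and $t^j(\rho_j)\to Rg$, and let $c\in\Gamma$ with $c>\|g\|_\beta+2Cw$. If $z_j\in Q^D$ tend to $g$, then $L(t^j,z_j,c)(\rho_j)\to g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases it suffices to show that the distance from the proposed limit to the set in which the nearest point is taken tends to $0$. For (1), let $z\in Q$. The points $H(z)(\rho_j)$ belong to these sets and tend to $H(z)(\beta)$, which is within $2d(z,f)$ of $f$. Now let $z$ approach $f$.

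For (2), take lifts $h^j$ of $t^j(\rho_j)$ with $\|h^j\|_{\rho_j}\leq Cw$. Arguing along subsequences, we may assume that $h^j\to h$. Then $R(g-h)=0$, and $\|h\|_\beta\leq Cw$ by \eqref{lsc}. Choose a rational $c_0$ with $\|g-h\|_\beta<c_0<c-Cw$. For $z\in Q^D$, the point $h^j+L(0,z,c_0)(\rho_j)$ is a lift of $t^j(\rho_j)$ of norm at most $c$. These lifts tend to $h+L(0,z,c_0)(\beta)$, which is within $2d(z,g-h)$ of $g$. Let $z$ approach $g-h$.
\end{proof}

A \emph{weight} is a finitely supported function $m$ from the nodes to $[0,1]$ such that $m(u)$ is at least the sum of the values of $m$ at the children of $u$.

\begin{definition}\label{tame}
A system is a family $\varphi=(\varphi_u)$ of elements of $\mathcal T$, indexed by the nodes and equal to $0$ at the root, together with a weight $m$, such that:
\begin{enumerate}
\item[(T1)] If $u\preceq v$ and $\rho\in v$, then $\rho^*(\varphi_v(\rho))\leq1$ and $\rho^*(\varphi_v(\rho)-\varphi_u(\rho))\leq2m(u)^{1/q'}$.
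\end{enumerate}
A set $\mathcal S$ of systems is tame if it satisfies the following two conditions:
\begin{enumerate}
\item[(T2)] The weights of its members take finitely many values altogether, and $\{\varphi_u:\varphi\in\mathcal S\}$ is finite for every node $u$.
\item[(T3)] If $\varphi^j\in\mathcal S$, $v_j\to\beta$, $v'_j\to\beta$, $\rho_j\in v_j$ and $\rho'_j\in v'_j$, then $\varphi^j_{v_j}(\rho_j)-\varphi^j_{v'_j}(\rho'_j)\to0$ in $\R^\N$.
\end{enumerate}
\end{definition}

By (T1), the functional $\varphi_{[\rho]_l}(\rho)$ is independent of $l$ for large $l$. We denote it by $\varphi(\rho)$. Thus a system gives a functional of norm at most $1$ on each of our spaces, and (T3) expresses their compatibility. The union of two tame sets is tame. When checking (T3) we may pass to subsequences freely.

For $f\in\R^\N$ and $l\geq1$, let $f^{[l]}\in Q$ be obtained by rounding the first $l$ coordinates down to multiples of $1/l$ and replacing the others by $0$. On tuples we apply this to each entry. For fixed $l$, it takes finitely many values on any uniformly bounded set.

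\begin{lemma}\label{base}
There is a tame set $\mathcal S_0$ such that $\alpha(x)=\sup_{\varphi\in\mathcal S_0}|\varphi(\alpha)(x)|$ for all $\alpha\in P$ and $x\in c_{00}$.
\end{lemma}

\begin{proof}
We define one system for each $\alpha\in P$, each $f$ with $\alpha^*(f)\leq1$, and each integer $N\geq1$. For a node $u=[\rho]_l$ with $l\geq1$, put
$$n(u)=\min\{N,\ l,\ 1+(\rho\wedge\alpha)\},\qquad\varphi_u=H(f^{[n(u)]}).$$
The number $n(u)$ does not depend on the choice of $\rho\in u$. Let $m$ be $1$ at the nodes $[\alpha]_l$ with $l<N$, and $0$ elsewhere. If $m(u)=0$ and $u\preceq v$, then $n(v)=n(u)$. This gives (T1), and (T2) is clear. By Lemma~\ref{nearest}(1), $\varphi(\alpha)=H(f^{[N]})(\alpha)$ tends to $f$ as $N\to\infty$, which gives the formula for $\alpha(x)$.

To check (T3), let $\varphi^j$ correspond to $(\alpha_j,f_j,N_j)$. We may assume that the numbers $\min\{N_j,1+(\beta\wedge\alpha_j)\}$ are constant or tend to infinity. In the first case, for large $j$ the sections $\varphi^j_{v_j}$ and $\varphi^j_{v'_j}$ are equal and range over a finite subset of $\mathcal T$, so (T3) holds. In the second case $\alpha_j\to\beta$, and both $n(v_j)$ and $n(v'_j)$ tend to infinity. We may assume that $f_j\to f$, and then $\beta^*(f)\leq1$ by \eqref{lsc}. Both terms in (T3) tend to $f$ by Lemma~\ref{nearest}(1).
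\end{proof}

We come to the main step. Lifts will be corrected only when the weight drops to a lower dyadic range, so that the corrections form a geometric series. The resulting partition of the tree is a variant of the heavy path decomposition of Sleator and Tarjan \cite{ST}. Fix an integer $A$ with $168\,Ck^{1/q'}\leq A\leq200\,Ck^{1/q'}$.

\begin{proposition}\label{lifting}
For every tame set $\mathcal S$ there is a tame set $\mathcal S'$ with the following property. For all $\varphi^{(1)},\ldots,\varphi^{(k)}\in\mathcal S$ there are $\psi^\varepsilon\in\mathcal S'$, $\varepsilon\in D$, such that
$$\varphi^{(i)}(\rho)=A\,\E\,\varepsilon_i\psi^\varepsilon(\rho)\qquad\text{for all }\rho\in P\text{ and }i\leq k.$$
\end{proposition}

\begin{proof}
Let $m$ be the average of the weights of the $k$ given systems, and put $t_u=(\varphi^{(i)}_u)_{i\leq k}$. The \emph{rank} of a node $u$ is the integer $a$ with $2^{-a-1}<m(u)\leq2^{-a}$, or $\infty$ if $m(u)=0$. Ranks do not decrease along branches, and a node of finite rank has at most one child of the same rank. So the nodes of finite rank split into maximal paths of constant rank, all of them finite. By (T1),
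\begin{equation}\label{increment}
\|t_v(\rho)-t_u(\rho)\|_\rho\leq2(k\,m(u))^{1/q'}\leq w_a\qquad\text{if $u$ has rank $a$, $u\preceq v$ and $\rho\in v$.}
\end{equation}

Let $I$ be one of these paths, with rank $a$, first node $u_I$ and last node $b_I$. Pick $\rho_I\in b_I$ and define a reference lift
$$g_I=L(t_{b_I}-t_{u_I},\,0,\,3Cw_a)(\rho_I).$$
We now define $G_v\in\mathcal T^D$ by induction on the level, starting with $0$ at the root. If $v$ has level $l$ and its parent lies in $I$, put
$$Y_v=L(t_v-t_{u_I},\,g_I^{[l]},\,6Cw_a),\qquad G_v=G_{u_I}+Y_v.$$
If the parent $u$ of $v$ has infinite rank, put $G_v=G_u$. By \eqref{increment}, the set of lifts that defines $g_I$ is nonempty, and so is the one that defines $Y_v(\rho)$ for $\rho\in v$. It follows by induction that
\begin{equation}\label{islift}
RG_v(\rho)=t_v(\rho)\qquad\text{for }\rho\in v.
\end{equation}
Let $\psi^\varepsilon_v$ be the coordinate $\varepsilon$ of $G_v/A$, and give $\psi^\varepsilon$ the weight $m$. Let $\mathcal S'$ consist of all the families obtained in this way from $k$-tuples of members of $\mathcal S$. The formula in the statement follows from \eqref{islift} once we verify (T1), (T2) and (T3).

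If some strict predecessor of $v$ has finite rank $a$, let $v(a)$ be the last node on the way from the root to $v$ whose parent has rank $a$. Then
\begin{equation}\label{sum}
G_v=\sum_aY_{v(a)},
\end{equation}
where undefined terms are read as $0$, and $\|Y_{v(a)}(\rho)\|_\rho\leq6Cw_a$.

\textit{Verification of} (T1): Let $u\preceq v$ and $\rho\in v$. If $m(u)=0$, then $G_v=G_u$. Otherwise $u$ lies in a path $I$ of some rank $a$. Both $G_v-G_{u_I}$ and $G_u-G_{u_I}$ are sums as in \eqref{sum} over ranks at least $a$. Since $q'\leq2$,
$$\|G_v(\rho)-G_u(\rho)\|_\rho\leq12\,C\sum_{b\geq a}w_b\leq42\,Cw_a\leq168\,C(k\,m(u))^{1/q'}\leq A\,m(u)^{1/q'}.$$
This gives the second inequality in (T1), and the first one follows by taking $u$ to be the root.

\textit{Verification of} (T2): The averaged weights take finitely many values, so only finitely many ranks occur. For a fixed node $v$ of level $l$ there are finitely many possibilities for $u_I$, $t_v$ and $t_{u_I}$. The same holds for $g_I^{[l]}$, because the $g_I$ are uniformly bounded. Hence $Y_v$ and $G_v$ range over finite sets.

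\textit{Verification of} (T3): Consider a sequence of $k$-tuples from $\mathcal S$, and mark the objects built from the $j$-th one with the index $j$. Let $v_j,v'_j\to\beta$, $\rho_j\in v_j$ and $\rho'_j\in v'_j$. By \eqref{sum}, it is enough to prove, for each fixed $a$, that $y_j-y'_j\to0$, where
$$y_j=Y^j_{v_j(a)}(\rho_j),\qquad y'_j=Y^j_{v'_j(a)}(\rho'_j).$$
After a diagonal extraction, we may assume that for each $l$ the tuple $t^j_{[\beta]_l}$ and the rank of $[\beta]_l$ are constant for large $j$. Call this rank $a_l$. The sequence $(a_l)$ is nondecreasing and takes finitely many values, so it is eventually equal to some $a_*\leq\infty$.

\textit{Case 1}: $a_*>a$. Fix $u=[\beta]_l$ with $a_l>a$. For large $j$ we have $v_j(a)=v'_j(a)=u(a)$, unless all three are undefined. The tuples $Y^j_{u(a)}$ range over a finite subset of $\mathcal T^D$, and $\rho_j,\rho'_j\to\beta$. Hence $y_j-y'_j\to0$.

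\textit{Case 2}: $a_*=a$. Let $u$ be the first node $[\beta]_l$ with $a_l=a$. For large $j$, the node $u$ starts a path $I_j$ of rank $a$ that contains the parents of $v_j(a)$ and $v'_j(a)$. Each later node $[\beta]_l$ also belongs to $I_j$ for large $j$. Therefore $b_{I_j}$, $v_j(a)$ and $v'_j(a)$ all tend to $\beta$. We may assume that $g_{I_j}\to g$, and $\|g\|_\beta\leq3Cw_a$ by \eqref{lsc}. We have
$$(t^j_{b_{I_j}}-t^j_u)(\rho_{I_j})=Rg_{I_j}\To Rg.$$
Since $\mathcal S$ satisfies (T3) and $t^j_u$ is eventually constant, also $(t^j_{v_j(a)}-t^j_u)(\rho_j)\to Rg$. The levels of $v_j(a)$ tend to infinity, so the roundings of $g_{I_j}$ used to define $y_j$ tend to $g$. Lemma~\ref{nearest}(2), with $w=w_a$ and $c=6Cw_a$, gives $y_j\to g$. In the same way $y'_j\to g$.

\textit{Case 3}: $a_*<a$. We show that $y_j\to0$, the argument for $y'_j$ being the same. We may assume that $v_j(a)$ is defined for all $j$. Let $I_j$ be the path containing its parent. For each $l$ and large $j$, the node $[\beta]_l$ precedes $v_j$ and has rank less than $a$, so it precedes $u_{I_j}$. Thus $u_{I_j}$, $b_{I_j}$ and $v_j(a)$ all tend to $\beta$. By (T3) for $\mathcal S$,
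$$(t^j_{b_{I_j}}-t^j_{u_{I_j}})(\rho_{I_j})\To0\qquad\text{and}\qquad(t^j_{v_j(a)}-t^j_{u_{I_j}})(\rho_j)\To0.$$
Lemma~\ref{nearest}(2), with $g=0$ and $c=3Cw_a$, gives $g_{I_j}\to0$. A second application, with $g=0$ and $c=6Cw_a$, gives $y_j\to0$.
\end{proof}

We shall use the theorem of Maurey and Pisier \cite{MP}, cf.~\cite[Theorem 13.2]{MS}: if $U$ is an infinite-dimensional Banach space and $r\in[2,\infty]$ is the infimum of its cotypes, then $U$ contains $(1+\eta)$-isomorphic copies of $\ell_r^n$ for all $n$ and all $\eta>0$.

\begin{theorem}\label{cotype}
For $2\leq q<s<\infty$ and $C\geq1$ there is a separable Banach space of cotype $s$ that contains an isometric copy of every separable Banach space of cotype $q$ with constant $C$.
\end{theorem}

\begin{proof}
Start from the set $\mathcal S_0$ of Lemma~\ref{base}, and use Proposition~\ref{lifting} to define tame sets $\mathcal S_{n+1}=\mathcal S_n'\cup\mathcal S_0$. Let $W$ be the algebraic direct sum of copies of $c_{00}$ indexed by $P$, with inclusions $\iota_\rho$. A system acts on $z=(z_\rho)\in W$ by $\langle\varphi,z\rangle=\sum_\rho\varphi(\rho)(z_\rho)$. Put
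$$|z|_n=\sup_{\varphi\in\mathcal S_n}|\langle\varphi,z\rangle|,\qquad\|z\|=\sum_{n=0}^\infty2^{-n-1}|z|_n.$$
By (T1) and Lemma~\ref{base}, $|\iota_\rho x|_n=\rho(x)$ for all $n$. So $\|\cdot\|$ is a seminorm on $W$, and the completion $U$ of its normed quotient contains every $(c_{00},\rho)$ isometrically.

Let us see that $U$ is separable. Suppose that $\rho_j\to\beta$ and $\varphi^j\in\mathcal S_n$. Applying (T3) to sufficiently deep nodes containing $\rho_j$ and $\beta$, we get $\varphi^j(\rho_j)-\varphi^j(\beta)\to0$. As the $\varphi^j$ are arbitrary, $|\iota_{\rho_j}e_i-\iota_\beta e_i|_n\to0$ for all $i$ and $n$. These numbers are at most $2$, so $\|\iota_{\rho_j}e_i-\iota_\beta e_i\|\to0$. If $P_0\subset P$ is a countable set that meets every node, it follows that the vectors $\iota_\rho e_i$ with $\rho\in P_0$ span a dense subspace of $U$.

It remains to estimate the cotype. Take $z_1,\ldots,z_k\in W$ and $\varphi^{(1)},\ldots,\varphi^{(k)}\in\mathcal S_n$, and choose signs $\zeta_i$ with $\zeta_i\langle\varphi^{(i)},z_i\rangle\geq0$. By Proposition~\ref{lifting},
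$$\sum_{i=1}^k|\langle\varphi^{(i)},z_i\rangle|=A\,\E\Big\langle\psi^\varepsilon,\sum_{i=1}^k\varepsilon_i\zeta_iz_i\Big\rangle\leq A\,\E\Big|\sum_{i=1}^k\varepsilon_iz_i\Big|_{n+1}.$$
Taking suprema and summing over $n$, we obtain
$$\sum_{i=1}^k\|z_i\|\leq2A\,\E\Big\|\sum_{i=1}^k\varepsilon_iz_i\Big\|,$$
and this inequality passes to $U$. If $U$ did not have cotype $s$, it would contain almost isometric copies of $\ell_r^k$ for some $r\geq s$. Their unit vectors would give $k\leq2Ak^{1/s}\leq400\,Ck^{1/q'+1/s}$, contrary to \eqref{choicek}.
\end{proof}

In contrast with Theorem~\ref{concave}, the space in Theorem~\ref{cotype} depends on the constant $C$. We do not know whether one separable space of finite cotype contains isomorphic copies of all separable spaces of cotype $q$, regardless of their constants.

\end{document}
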